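\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Compositions into Powers of $b$ without Determinants]
{Compositions into Powers of $b$:\\ A Short Proof without Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{compositions, powers of $2$, carries, renewal equation, asymptotic enumeration}

\begin{abstract}
  Krenn and Wagner found the asymptotic number of compositions of~$1$ into $n$
  powers of an integer $b\geq2$ by means of determinants of infinite matrices.
  We give a short and elementary proof of their theorem. The sequence of
  carries of a composition is cut wherever the carry equals~$1$, and one
  inequality between factorials bounds the pieces by a geometric series.

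  The same inequality yields the explicit error term and the numerical
  constants for $b=2$, with calculations that can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $b\geq2$ and put $d=b-1$. A \emph{composition of $1$ into $n$
powers of $b$} is a tuple $(k_1,\dots,k_n)$ of nonnegative integers with
\begin{equation}\label{eq:main}
  b^{-k_1}+b^{-k_2}+\dots+b^{-k_n}=1.
\end{equation}
Such tuples exist only for $n=dm+1$ with an integer $m\geq0$, and their number
is then denoted by $q_b(m)$. For $b=2$ one obtains $1,1,3,13,75,525,\dots$,
sequence A007178 in~\cite{OEIS}. More generally, let $\U_b(\ell,n)$ count the
tuples $(a_1,\dots,a_n)$ of nonnegative integers with
$b^{a_1}+\dots+b^{a_n}=\ell$, and let $\W_b(s,n)$ be the largest value of
$\U_b(\ell,n)$ among the positive integers $\ell$ whose digits in base $b$ add
up to~$s$.

\medskip

An exponential upper bound for $\W_2(1,n)/n!$ is due to Lehr, Shallit and
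Tromp~\cite{LST}. Molteni~\cite{M10} sharpened it in his work on exponential
sums, and he expressed $\W_2(s,n)$ in terms of the case $s=1$. Giorgilli and
Molteni~\cite{GM} gave a recursion, and Molteni~\cite{M12} proved that
$(\W_2(1,n)/n!)^{1/n}$ converges. The precise asymptotics are the main result
of Krenn and Wagner~\cite{KW}, which we state in its binary and in its general
form.

\begin{thm}[Krenn and Wagner~\cite{KW}]\label{thm:binary}
  With constants $\alpha=0.2963720490\dots$, $\gamma=1.1926743412\dots$ and
  $\kappa=2/(3\gamma)$, we have
  \[
    \frac{\W_2(1,n)}{n!}=\alpha\gamma^{n-1}\bigl(1+O(\kappa^n)\bigr).
  \]
  For each fixed $s\geq1$, we have
  $\W_2(s,n)/n!=P_s(n)\gamma^n(1+O(\kappa^n))$, where $P_s$ is a polynomial
  with leading term $(\alpha/\gamma)^sn^{s-1}/(s-1)!$.
\end{thm}

\begin{thm}[Krenn and Wagner~\cite{KW}]\label{thm:general}
  For each $b\geq2$ there are positive constants $\alpha=\alpha_b$,
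  $\gamma=\gamma_b$ and $\kappa=\kappa_b<1$ such that, for $n=dm+1$,
  \[
    \frac{\W_b(1,n)}{n!}=\frac{q_b(m)}{n!}
    =\alpha\gamma^m\bigl(1+O(\kappa^m)\bigr).
  \]
  For each fixed $s\geq1$ and $n=dm+s$, we have
  $\W_b(s,n)/n!=P_{b,s}(m)\gamma^m(1+O(\kappa^m))$, where $P_{b,s}$ is a
  polynomial with leading term $\alpha^sm^{s-1}/(s-1)!$.
\end{thm}

The only earlier proof that we know is the one in~\cite{KW}. It expresses the
generating function through two infinite determinants, and shows that they are
entire by Stirling's formula and a bound for partitions into distinct parts.
The dominant pole is then studied with Pringsheim's theorem, a positive
eigenvector, a further determinant and a comparison of pole orders. For $b=2$,
interval arithmetic is applied to the first $60$ terms of the determinants.

Our purpose is a simpler proof of both theorems. We write the generating
function as $1+E/(1-R)$, where $E$ and $R$ have nonnegative coefficients, and
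observe that
\[
  \frac{x}{d!}\preceq R(x)\preceq\frac{y}{2+y-e^y},\qquad y=\frac{x}{d!},
\]
where $\preceq$ compares coefficients. The left side reaches $1$ at $y=1$,
where the right side still converges because $e<3$. This takes the place of
the whole analytic argument described above.

Several ingredients are not new. The encoding of partitions of $1$ by carries,
or by the numbers of internal vertices on the levels of a tree, is classical;
see Minc~\cite{Minc}, Flajolet and Prodinger~\cite{FP}, and Elsholtz, Heuberger
and Prodinger~\cite{EHP}. The weighted recursion is, up to transposition and
scaling, that of~\cite{KW}; compare also~\cite{GM}. A denominator of the form
$1-R$ occurs in~\cite{KW} as well, where its analyticity is deduced from the
determinants. The passage from $R$ to the asymptotics is the standard argument
for supercritical sequences~\cite[Section~V.2]{FS}. What we add is the direct
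bound for $R$, and its use for the binary constants. No result of the papers
just cited is assumed.

Section~\ref{sec:walks} sets up the generating function,
Section~\ref{sec:loops} contains the bound and locates the dominant pole, and
Section~\ref{sec:asy} completes the proof of Theorem~\ref{thm:general}. The
last two sections concern only the values of $\kappa$, $\gamma$ and $\alpha$ in
Theorem~\ref{thm:binary}. The further results of~\cite{KW}, on
$\max_s\W_b(s,n)$ and on limit laws, are not treated here.

\section{From Compositions to Walks}\label{sec:walks}

We study the series
\[
  Q(x)=\sum_{m\geq0}\frac{q_b(m)}{(dm+1)!}\,x^m.
\]
A \emph{walk} is a sequence $(c_0,\dots,c_h)$ of nonnegative integers, $h\geq1$,
in which only the last term may vanish. A step from $i$ to $j$ has weight
$x^i/(bi-j)!$, with the convention $1/k!=0$ for $k<0$, and the weight of a walk
is the product over its steps. For $i\geq1$, let $F_i(x)$ be the formal sum of
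the weights of all walks from $i$ to~$0$.

\begin{lemma}\label{lem:walks}
  We have $Q=1+F_1$. Moreover, every solution of~\eqref{eq:main} has $k_i<n$
  for all~$i$.
\end{lemma}

\begin{proof}
  The case $n=1$ gives the term $1$. Take a solution with $n>1$ and largest
  exponent~$h$, in which the exponent $t$ occurs $w_t$ times; thus $w_0=0$. For
  $0\leq t\leq h$, the carry
  \[
    c_t=\sum_{u>t}w_ub^{t-u}=b^t-\sum_{u\leq t}w_ub^{t-u}
  \]
  is an integer. It is positive for $t<h$, and we have $c_0=1$, $c_h=0$ and
  $w_t=bc_{t-1}-c_t$. Conversely, for a walk from $1$ to $0$ with nonzero
  weight, the last formula defines multiplicities $w_t\geq0$ with $w_h>0$, and
  $\sum_tw_tb^{-t}$ telescopes to~$1$. With $m=c_0+\dots+c_{h-1}$, the number
  of parts is $n=bm-(m-1)=dm+1$, so $h\leq m<n$. These parts can be ordered in
  $n!/\prod_tw_t!$ ways, and the weight of the walk is $x^m/\prod_tw_t!$.
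\end{proof}

Consider the walks $(1,c_1,\dots,c_{h-1},c_h)$ with $c_1,\dots,c_{h-1}\geq2$.
We call such a walk a \emph{loop} if $c_h=1$ and an \emph{exit} if $c_h=0$. Let
$R(x)$ and $E(x)$ be the total weights of the loops and of the exits. Cutting a
walk from $1$ to $0$ at its returns to $1$ gives a sequence of loops followed
by an exit. Therefore
\begin{equation}\label{eq:renewal}
  Q(x)=1+\frac{E(x)}{1-R(x)}.
\end{equation}

\section{Bounding the Loops}\label{sec:loops}

Everything rests on the following estimate.

\begin{lemma}\label{lem:bound}
  With $y=x/d!$, we have $E(x)\preceq R(x)\preceq y/(2+y-e^y)$. In particular,
  $E$ and $R$ converge for $|x|\leq1.1\,d!$.
\end{lemma}

\begin{proof}
  Fix $i\geq1$ and put $f(j)=d^jj!\,(bi-j)!$ for $0\leq j\leq bi$. The quotient
  $f(j+1)/f(j)=d(j+1)/(bi-j)$ is less than $1$ for $j<i$ and greater than $1$
  for $j\geq i$. Hence $f(j)\geq f(i)$, that is,
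  \begin{equation}\label{eq:key}
    \frac{1}{(bi-j)!}\leq\frac{1}{(di)!}\cdot\frac{d^jj!}{d^ii!}.
  \end{equation}
  We multiply this inequality over the steps of a loop. The last factors cancel,
  since the loop ends where it starts. Furthermore, $(di)!\geq d!^{\,i}\,i!$,
  because the quotient counts the partitions of a set into $i$ blocks of
  size~$d$. The weight of the loop is thus at most $\prod_{t<h}y^{c_t}/c_t!$,
  and summing over all loops gives
  \[
    R(x)\preceq y\sum_{h\geq1}\Bigl(\sum_{i\geq2}\frac{y^i}{i!}\Bigr)^{h-1}
    =\frac{y}{2+y-e^y}.
  \]
  This converges at $y=1.1$, as $e^{1.1}<3.1$. Finally, changing the last term
  of an exit from $0$ to $1$ produces a loop and does not decrease the weight.
  So $E\preceq R$.
\end{proof}

\begin{lemma}\label{lem:pole}
  The equation $R(\rho)=1$ has a unique solution $\rho\in(0,d!]$. Put
  $\alpha=E(\rho)/(\rho R'(\rho))$. Then $\alpha>0$, and for some $r>\rho$,
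  \begin{equation}\label{eq:pole}
    Q(x)-\frac{\alpha}{1-x/\rho}\quad
    \text{extends holomorphically to a neighbourhood of }|x|\leq r.
  \end{equation}
\end{lemma}

\begin{proof}
  We have $R(0)=0$, and the loop $(1,1)$ gives $R(x)\succeq x/d!$. So $\rho$
  exists and is unique, and $R'(\rho)>0$. The exit $(1,0)$ gives $E(\rho)>0$.
  If $|x|\leq\rho$ and $x\neq\rho$, then $\Re x<\rho$ and $\Re x^m\leq\rho^m$
  for all $m$, whence $\Re R(x)<1$. By Lemma~\ref{lem:bound}, $E$ and $R$ are
  holomorphic beyond $|x|=\rho$. Thus the simple zero $\rho$ is the only zero
  of $1-R$ in a slightly larger disc, and~\eqref{eq:renewal} gives the claim.
\end{proof}

\section{Deriving the Asymptotic Formulae}\label{sec:asy}

To deal with all digit sums, we need Molteni's convolution formula~\cite{M10}.
We include a proof for an arbitrary base.

\begin{lemma}\label{lem:conv}
  For $s\geq1$ and $n=dm+s$, we have $\W_b(s,n)/n!=[x^m]\,Q(x)^s$.
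\end{lemma}

\begin{proof}
  Let $\ell$ have digit sum $s$, and write its expansion in base $b$ as
  $b^{e_1}+\dots+b^{e_s}$. The number $n!\,[x^m]\,Q(x)^s$ counts the pairs
  consisting of a tuple $(a_1,\dots,a_n)\in\mathbb{Z}^n$ and an ordered
  partition $(I_1,\dots,I_s)$ of $\{1,\dots,n\}$ such that
  $\sum_{i\in I_t}b^{a_i}=b^{e_t}$ for all~$t$.

  Every tuple counted by $\U_b(\ell,n)$ belongs to such a pair. Indeed, if we
  merge $b$ equal summands for as long as possible, we arrive at the expansion
  of~$\ell$. Hence $\U_b(\ell,n)\leq n!\,[x^m]\,Q(x)^s$.

  Now choose $e_t=tn$. By Lemma~\ref{lem:walks}, every pair satisfies
  $(t-1)n<a_i\leq tn$ for $i\in I_t$. So the $a_i$ are nonnegative and determine
  the partition, and equality holds for this~$\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  Put $\gamma=1/\rho$ and $\kappa=\rho/r$. By~\eqref{eq:pole}, the function
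  $Q(x)^s$ is the sum of a polynomial in $1/(1-\gamma x)$ with leading term
  $\alpha^s/(1-\gamma x)^s$ and a function that is holomorphic near
  $|x|\leq r$. The binomial series and Cauchy's estimate give
  \[
    [x^m]\,Q(x)^s=P_{b,s}(m)\gamma^m+O(r^{-m}),
  \]
  where $P_{b,s}$ has leading term $\alpha^sm^{s-1}/(s-1)!$. Since
  $r^{-m}=\gamma^m\kappa^m$, the theorem follows from Lemma~\ref{lem:conv}.
\end{proof}

For $b=2$ we have $m=n-s$, and we set $P_s(n)=\gamma^{-s}P_{2,s}(n-s)$. To
obtain Theorem~\ref{thm:binary}, it remains to show that $r=3/2$ is admissible
and to evaluate $\rho$ and~$\alpha$.

\section{The Error Term in Base Two}\label{sec:error}

From now on, $b=2$. We eliminate the states $2$ and $3$ exactly and estimate
the others by~\eqref{eq:key}.

\begin{lemma}\label{lem:radius}
  For $b=2$, statement~\eqref{eq:pole} holds with $r=3/2$.
\end{lemma}

\begin{proof}
  \emph{Elimination.} With $F_0=1$, splitting off the first step of a walk gives
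  $F_i=x^i\sum_{j\geq0}F_j/(2i-j)!$ for $i\geq1$. Put $G_j=x^3F_j$. The
  equations for $i=1$ and $i=2$ say that
  \[
    G_2=x^2(1-x)F_1-\tfrac12x^3,\qquad
    G_3+G_4=pF_1-\tfrac12x+\tfrac5{24}x^3,
  \]
  where $p=1-x-x^2/2+x^3/3$. We use them to remove $G_2$ and $G_3$ from the
  right sides of the remaining equations. For $i\geq3$, the result is
  \begin{equation}\label{eq:system}
    G_i=\frac{x^i(p_iF_1+\pi_i)}{(2i-3)!}+x^i\sum_{j\geq4}a_{ij}G_j,
    \qquad p_i=p+\frac{x^2}{2i-2}-\frac{x^3}{2i-1}.
  \end{equation}
  Here the $\pi_i$ are polynomials of degree at most $3$ with bounded
  coefficients, $a_{i4}=1/(2i-4)!-1/(2i-3)!$, and $a_{ij}=1/(2i-j)!$ for $j>4$.

  Give sequences $(z_i)_{i\geq4}$ the norm $\|z\|=\sum_ii!\,|z_i|$.
  By~\eqref{eq:key} we have $0\leq i!\,a_{ij}\leq j!/i!$. So the matrix
  $A=(x^ia_{ij})_{i,j\geq4}$ has operator norm at most $\sum_{i\geq4}|x|^i/i!$,
  which is less than $0.3$ for $|x|\leq3/2$. By the geometric series,
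  \[
    u=(I-A)^{-1}\Bigl(\frac{x^ip_i}{(2i-3)!}\Bigr)_{i\geq4}
    \quad\text{and}\quad
    v=(I-A)^{-1}\Bigl(\frac{x^i\pi_i}{(2i-3)!}\Bigr)_{i\geq4}
  \]
  are holomorphic near $|x|\leq3/2$. As $A$ is divisible by $x$, the
  equations~\eqref{eq:system} with $i\geq4$ have only one solution in formal
  power series, so $G_i=u_iF_1+v_i$ for $i\geq4$. We insert this and the formula
  for $G_3+G_4$ into the equation with $i=3$. It shows that $\Delta F_1$ is
  holomorphic near $|x|\leq3/2$, where
  \begin{align*}
    \Delta&=D-(1+\tfrac13x^3)u_4-x^3(u_5+u_6),\\
    D&=p-\tfrac16x^3p_3
    =1-x-\tfrac12x^2+\tfrac16x^3+\tfrac16x^4+\tfrac1{24}x^5-\tfrac1{45}x^6.
  \end{align*}
  We claim that $\Re\bigl(\Delta/(1-x)\bigr)>0$ on the circle $|x|=3/2$. By the
  argument principle, $\Delta$ then has exactly one zero in $|x|\leq3/2$. So
  $Q=1+F_1$ has no pole there other than $\rho$, and the lemma follows.

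  \emph{The remainder.} Let $|x|=3/2$ and $i\geq4$. Write $p_i=1-x-x^2g_i$ with
  $g_i=(\frac12-\frac1{2i-2})-(\frac13-\frac1{2i-1})x$. On the circle,
  $|g_i/(1-x)|^2$ is a fractional linear function of $\Re x$, so it is largest
  at $x=-3/2$ or at $x=3/2$. At these points, $|g_i/(1-x)|$ is at most
  $\frac25$ and equal to $\frac3{2i-1}-\frac1{i-1}<\frac25$, respectively. Thus
  $|p_i|\leq1.9\,|1-x|$. The series $\sum_{i\geq4}i!\,(3/2)^i/(2i-3)!$ starts
  with $81/80$, and its successive ratios are at most $5/28$, so its sum is
  less than $1.24$. Consequently,
  \begin{equation}\label{eq:remainder}
    |\Delta-D|\leq\frac{17}8|u_4|+\frac{27}8\bigl(|u_5|+|u_6|\bigr)
    \leq\frac{17}{192}\|u\|
    \leq\frac{17}{192}\cdot\frac{1.9\cdot1.24}{0.7}\,|1-x|<0.3\,|1-x|.
  \end{equation}

  \emph{The polynomial.} For $x=\frac32e^{\mathrm{i}\theta}$ and $c=\cos\theta$,
  expansion gives
  \begin{multline*}
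    1280\,\Re\bigl((D-0.3(1-x))(1-\bar x)\bigr)\\
    =540.5-537c+36(1-c)^2(1+c)(158+357c+108c^2-288c^3).
  \end{multline*}
  The cubic factor is clearly positive for $0\leq c\leq1$. It is also positive
  for $c<0$, since $79+79+288|c|^3\geq360|c|$ by the inequality of arithmetic
  and geometric means. Hence $\Re\bigl(D/(1-x)\bigr)>0.3$, which together
  with~\eqref{eq:remainder} proves the claim.
\end{proof}

\section{Certifying the Constants}\label{sec:digits}

The digits are obtained by substituting an approximate solution into a
contracting linear system.

\begin{lemma}\label{lem:digits}
  For $b=2$, we have $1/\rho=1.1926743412\dots$ and $\alpha=0.2963720490\dots$.
\end{lemma}

\begin{proof}
  For $i\geq2$, consider the walks that start at $i$ and stop on first reaching
  $\{0,1\}$. Let $X_i/i!$ and $Y_i/i!$ be the total weights of those that end at
  $1$ and at $0$, respectively. Put $X_1=Y_0=1$, $X_0=Y_1=0$ and $Z_i=xX_i'$.
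  Then
  \[
    R=x(1+X_2/2),\qquad E=x(1+Y_2)/2,\qquad xR'=R+xZ_2/2.
  \]
  With $K_{ij}=\binom{2i}{j}\,i!\,x^i/(2i)!$, the first step of a walk gives,
  for $i\geq2$,
  \begin{equation}\label{eq:XYZ}
    X_i=\sum_{j\geq0}K_{ij}X_j,\qquad Y_i=\sum_{j\geq0}K_{ij}Y_j,\qquad
    Z_i=\sum_{j\geq0}K_{ij}(Z_j+iX_j).
  \end{equation}
  We work at $x=\xi=0.838451843428$. By~\eqref{eq:key}, $K_{ij}\leq\xi^i/i!$.
  So on $\ell^1$, the matrices $(K_{ij})_{i,j\geq2}$ and $(iK_{ij})_{i,j\geq2}$
  have norms at most $e^\xi-1-\xi<1/2$ and $\xi(e^\xi-1)<5/4$. In particular,
  the sums over walks converge to the unique $\ell^1$ solution
  of~\eqref{eq:XYZ}.

  \begin{table}[htbp]
    \centering
    $\begin{array}{rrrr}
      i & 10^{13}X_i & 10^{13}Y_i & 10^{13}Z_i\\ \hline
      2 & 3853486824265 & 952786046547 & 13102717654257\\
      3 & 647349061497 & 133436086443 & 3261542570376\\
      4 & 67412020151 & 13278015968 & 441066451911\\
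      5 & 5023078862 & 985735106 & 39973161532\\
      6 & 289511675 & 57261928 & 2695322082\\
      7 & 13552925 & 2706703 & 143872695\\
      8 & 532831 & 107325 & 6333383\\
      9 & 18026 & 3655 & 236669\\
      10 & 534 & 109 & 7671\\
      11 & 14 & 3 & 219\\
      12 & 0 & 0 & 6\\ \hline
    \end{array}$
    \medskip
    \caption{An approximate solution of~\eqref{eq:XYZ} at $x=\xi$. The entries
      for $i>12$ are taken to be zero.}
    \label{tab:values}
  \end{table}

  Substitute the values of Table~\ref{tab:values} into~\eqref{eq:XYZ}. In each
  of the three systems, the two sides differ by less than $8\cdot10^{-14}$ for
  $2\leq i\leq12$, and by less than $2\cdot10^{-14}$ for $i=13$. From there on,
  the differences shrink by a factor of at least $10$ at each step, since
  $K_{i+1,j}/K_{ij}<1/20$ for $j\leq12<i$. Each residual therefore has $\ell^1$
  norm less than $\delta=10^{-12}$. It follows that the errors of the three
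  columns are at most $2\delta$, $2\delta$ and
  $2(\delta+\frac54\cdot2\delta)=7\delta$. The first row now yields
  \[
    |R(\xi)-1|<2\delta,\quad |E(\xi)-0.45916918257|<2\delta,\quad
    |\xi R'(\xi)-1.54929988856|<10\delta.
  \]
  Since $R'\geq1$ on $[0,1]$, we get $|\rho-\xi|<2\delta$. So $1/\rho$ is within
  $3\delta$ of $1/\xi=1.1926743412138\dots$.

  Differentiating the majorant $x/(2+x-e^x)$ of Lemma~\ref{lem:bound} shows that
  $0\leq E'<6$ and $0\leq(xR')'<40$ on $[0,0.84]$. Hence $E(\rho)$ and
  $\rho R'(\rho)$ differ from the two decimals displayed above by less than
  $14\delta$ and $90\delta$. Their quotient $\alpha$ is thus within $30\delta$
  of $0.296372049053$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
  By Lemma~\ref{lem:radius}, the proof of Theorem~\ref{thm:general} applies with
  $r=3/2$, which gives $\kappa=\rho/r=2/(3\gamma)$. Lemma~\ref{lem:digits}
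  supplies the values of $\gamma$ and~$\alpha$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{EHP} C.~Elsholtz, C.~Heuberger, and H.~Prodinger, \emph{The number of
Huffman codes, compact trees, and sums of unit fractions}, IEEE Trans. Inform.
Theory \textbf{59} (2013), 1065--1075.

\bibitem{FP} P.~Flajolet and H.~Prodinger, \emph{Level number sequences for
trees}, Discrete Math. \textbf{65} (1987), 149--156.

\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic combinatorics},
Cambridge University Press, 2009.

\bibitem{GM} A.~Giorgilli and G.~Molteni, \emph{Representation of a $2$-power as
sum of $k$ $2$-powers: a recursive formula}, J. Number Theory \textbf{133}
(2013), 1251--1261.

\bibitem{KW} D.~Krenn and S.~Wagner, \emph{Compositions into powers of $b$:
asymptotic enumeration and parameters}, Algorithmica \textbf{75} (2016),
606--631; arXiv:1410.4331.

\bibitem{LST} S.~Lehr, J.~Shallit, and J.~Tromp, \emph{On the vector space of
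the automatic reals}, Theoret. Comput. Sci. \textbf{163} (1996), 193--210.

\bibitem{Minc} H.~Minc, \emph{A problem in partitions: enumeration of elements
of a given degree in the free commutative entropic cyclic groupoid}, Proc.
Edinburgh Math. Soc. (2) \textbf{11} (1959), 223--224.

\bibitem{M10} G.~Molteni, \emph{Cancellation in a short exponential sum},
J. Number Theory \textbf{130} (2010), 2011--2027.

\bibitem{M12} G.~Molteni, \emph{Representation of a $2$-power as sum of $k$
$2$-powers: the asymptotic behavior}, Int. J. Number Theory \textbf{8} (2012),
1923--1963.

\bibitem{OEIS} \emph{The On-Line Encyclopedia of Integer Sequences},
\texttt{https://oeis.org/A007178}.

\end{thebibliography}

\end{document}
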